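\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}

\newcommand{\acl}{\operatorname{acl}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\MM}{\mathbb M}
\newcommand{\ww}{\mathsf w}

\title{Bruhat intervals of fixed length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the intervals of a fixed length $r$ in the Bruhat orders of all Coxeter groups at once.
We prove that finitely many Coxeter groups contain all of these intervals, and that a finite automaton describes them.
This leads to an algorithm which decides whether a finite poset is a Bruhat interval, and to a proof that the number of isomorphism types with at most $n$ coatoms is polynomial in $n$.
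Thus almost no polytope of a given dimension $d\ge3$ is a Bruhat interval.

The same description shows that the sizes of the lowest $\lfloor r/3\rfloor$ ranks determine every flag number, up to a factor depending only on $r$.
In particular, the numbers of atoms and of coatoms are comparable, and an interval with $n$ coatoms has $O(n^{\lfloor r/3\rfloor})$ elements.
We find the maximum order of growth of every coefficient of the cd-index.
\end{abstract}

The \emph{flag f-vector} of a graded poset counts chains according to the ranks they visit.
For an Eulerian poset these numbers are encoded by the \emph{cd-index}.
The two main sources of Eulerian posets are convex polytopes and intervals in the \emph{Bruhat order} on a Coxeter group, and in both cases the cd-index is non-negative by a theorem of Karu~\cite{Karu}.
Reading~\cite{Reading} began the study of flag enumeration in Bruhat intervals and asked how large their cd-indices can be.
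He proposed that Bruhat intervals are smaller than polytopes, and conjectured that the extremal ones are dual stacked polytopes.

Behind this lies the question of which posets are Bruhat intervals.
Those of length three are the face posets of polygons.
Dyer~\cite{DyerGraph} proved that finite Coxeter groups contain only finitely many isomorphism types of each length, and Hultman~\cite{Hultman} listed those of length four in Weyl groups.
Recently Barkley and Gaetz~\cite{BG} extended Dyer's theorem to affine groups, and showed that it fails in every other infinite irreducible group.
They point out that no way of recognizing Bruhat intervals is known.
Gao and Gui~\cite{GG} proved that a Bruhat interval which is a lattice is the face lattice of a polytope.
The goal of this paper is to describe the intervals of a fixed length $r$ with no restriction on the group.

Our basic tool is a pair of finiteness theorems.
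All intervals of length $r$ occur in finitely many Coxeter groups (Theorem~\ref{finite list}), and in each of these groups they can be read off from reduced words by a finite automaton (Theorem~\ref{automaton}).
An interval with $n$ coatoms can even be realized with a top element of length $O(n)$ (Theorem~\ref{short}).
As a result, it is decidable whether a finite poset is a Bruhat interval (Corollary~\ref{decide}).
We also prove that the number of isomorphism types with at most $n$ coatoms is polynomial in $n$ (Theorem~\ref{count}).
For polytopes of dimension at least three this number is at least exponential.

The automaton leads to a description of flag f-vectors up to constant factors.
Let $f_T$ be the number of chains with rank set $T$, and let $g$ be the largest gap in $T\cup\{0,r\}$.
We prove that $f_T$ is comparable to the number of elements of rank $\min(\lfloor r/3\rfloor,r-g)$ (Theorem~\ref{flags}).
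Nothing of this kind holds for polytopes.
One consequence is that the Kazhdan--Lusztig polynomial, evaluated at~$1$, is comparable to the size of the interval (Corollary~\ref{KL}).
Another is an answer to Reading's question up to constant factors, for every flag number and every coefficient of the cd-index (Theorem~\ref{upper}).
The largest Bruhat intervals with $n$ coatoms have size of order $n^{\lfloor r/3\rfloor}$.
For polytopes of the same rank the exponent is $\lfloor (r-1)/2\rfloor$, and for dual stacked polytopes it is~$1$.

The paper is organized as follows.
Section~\ref{pre} collects background, and Section~\ref{small} gives uniform facts about small roots.
The two finiteness theorems are proved in Sections~\ref{moving} and~\ref{shortening}.
Section~\ref{dep} studies dependence among the positions of a word, and Section~\ref{flagsec} applies this to flag numbers.
In Section~\ref{counting} we recognize and count intervals.
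Section~\ref{bounds} contains the upper bounds.

\section{Preliminaries}\label{pre}
In this section we fix notation and quote results on posets, Bruhat order and roots.
Standard facts about Coxeter groups can be found in~\cite{BB}.

\subsection*{Posets}
Throughout, $r\ge3$ is fixed and $k:=\lfloor r/3\rfloor$.
We write $X\lesssim Y$ if $X\le CY$ for a constant $C$ depending only on $r$, and $X\asymp Y$ if also $Y\lesssim X$.
The word \emph{bounded} and the symbol $O$ have the corresponding meaning.

In a graded poset of rank $r$ with $\hat0$ and $\hat1$, let $f_i$ be the number of elements of rank $i$.
For $T\subseteq[r-1]$, let $f_T$ be the number of chains with rank set $T$.
If the differences between consecutive elements of $T\cup\{0,r\}$ are $a_1,\ldots,a_m$, we also write $f[a_1,\ldots,a_m]$ for $f_T$.
Put
\[g(T):=\max_i a_i,\qquad e(T):=\min\bigl(k,\;r-g(T)\bigr).\]
The flag h-vector is defined by $f_T=\sum_{T'\subseteq T}h_{T'}$.
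The ab-index is the non-commutative polynomial of degree $r-1$ in which $h_T$ is the coefficient of the word having $\mathbf b$ in the slots $T$ and $\mathbf a$ elsewhere.
For an Eulerian poset it is a polynomial in $\mathbf c=\mathbf a+\mathbf b$ and $\mathbf d=\mathbf{ab}+\mathbf{ba}$, called the cd-index.

\subsection*{Coxeter groups and Bruhat order}
Let $(W,S)$ be a Coxeter system with labels $m(s,t)$ and length function $l$.
The \emph{length} of a Bruhat interval $[u,v]$ is $l(v)-l(u)$.
We use the following results.
\begin{enumerate}
\item[(B1)] An interval of length two has exactly two middle elements.
Exchanging one for the other in a maximal chain is a \emph{flip}.
Any two maximal chains of an interval are connected by flips, because intervals are shellable~\cite{BW}.
\item[(B2)] Two distinct elements have at most two common upper covers and at most two common lower covers \cite[Theorem~3.2]{BCM}.
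\item[(B3)] Every interval of length $r$ is isomorphic to an interval in a Coxeter group with at most $r$ generators~\cite{DyerGraph}.
\item[(B4)] (Tits.) A word is reduced if and only if no sequence of braid moves produces a factor $ss$.
Any two reduced words for one element are connected by braid moves.
\end{enumerate}

Let $Q=q_1\cdots q_N$ be a word in $S$.
For a set $F\subseteq[N]$ of positions, $Q_F$ is the word obtained by \emph{deleting} the positions in $F$.
We say that $F$ \emph{represents} $x$ if $Q_F$ is a reduced word for $x$.
For $0\le i\le N$, let $y_i(F)$ be the product of the undeleted letters in positions at most $i$.
We think of $i$ as a \emph{cut} between positions $i$ and $i+1$.

Now let $[u,v]$ have length $r$ and let $Q$ be a reduced word for $v$.
A set representing $u$ is a \emph{facet}.
Every set representing an element of $[u,v]$ lies in a facet.
A maximal chain $u=x_0\lessdot\cdots\lessdot x_r=v$ has a unique \emph{deletion sequence} $(a_1,\ldots,a_r)$ such that $\{a_1,\ldots,a_j\}$ represents $x_{r-j}$ for all $j$~\cite{BW}.
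We call the sets $\{a_1,\ldots,a_j\}$ \emph{chain sets}.
Let $U$ be the union of all chain sets.

\begin{proposition}\label{transfer}
Let $Q'$ be a word in the generators of a Coxeter group $W'$, and identify $U$ with a set of positions of $Q'$.
Suppose that $Q'_F$ is reduced for every chain set $F$, and that its product depends only on the element represented by $F$ in $Q$.
Then $[u,v]$ is isomorphic to an interval in $W'$ whose top element has reduced word $Q'$.
\end{proposition}

\begin{proof}
We obtain a map from $[u,v]$ to an interval of length $r$ in $W'$ which preserves covers and deletion sequences.
It is therefore injective on maximal chains, so it commutes with flips.
By (B1) it is bijective on maximal chains.
Two maximal chains share their element of rank $i$ exactly when they are connected by flips at other ranks.
Hence the map is bijective on elements and on covers.
\end{proof}

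\subsection*{Roots}
Let $V$ be the geometric representation, with basis $\{\alpha_s:s\in S\}$ and form $\ip{\alpha_s}{\alpha_t}=-\cos(\pi/m(s,t))$.
Write $\hgt$ for the sum of the coordinates of a vector, $s_\beta$ for the reflection in a root $\beta$, and $V_J$ for the span of $\{\alpha_s:s\in J\}$.
The \emph{inversion set} $N(w)$ consists of the positive roots $\beta$ with $w^{-1}\beta$ negative.
The $j$th letter of a reduced word $s_1s_2\cdots$ for $w$ \emph{crosses} the root $s_1\cdots s_{j-1}\alpha_{s_j}$, and $N(w)$ is the set of roots crossed.
We have $l(yz)=l(y)+l(z)$ if and only if $N(y^{-1})\cap N(z)=\emptyset$.
The symmetric difference of $N(y)$ and $N(yz)$ is the set of positive roots in $\pm yN(z)$.

A positive root $\beta$ \emph{dominates} a positive root $\gamma$ if every inversion set containing $\beta$ contains $\gamma$.
It is \emph{small} if it dominates no other root.
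The first two facts below are due to Brink and Howlett~\cite{BH}.
For the third see \cite[Section~4.5]{BB}, and for the fourth see~\cite{DyerRefl}.
\begin{enumerate}
\item[(R1)] One of $\beta,\gamma$ dominates the other if and only if $\ip\beta\gamma\ge1$.
\item[(R2)] The small roots are those obtained from simple roots by steps $\beta\mapsto s\beta$ with $-1<\ip{\alpha_s}\beta<0$.
If $S$ is finite, there are finitely many small roots and the reduced words form a regular language.
\item[(R3)] If $|\ip\beta\gamma|<1$, then $\beta$ and $\gamma$ span $gV_{\{a,b\}}$ for some $g\in W$ and $a,b\in S$ with $m(a,b)<\infty$.
\item[(R4)] The root system of a reflection subgroup has a simple system whose members have pairwise non-positive products.
The roots in a plane spanned by two roots form the root system of a dihedral subgroup.
If its positive roots are ordered by angle, every inversion set meets them in an initial or a final segment.
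Two roots in one inversion set have product greater than $-1$.
\end{enumerate}

\section{Small roots}\label{small}
In this section we prove facts about small roots which do not depend on the size of the labels.
They are close to Brink's classification~\cite{Brink}, but we give direct proofs.

Let $J=\{a,b\}\subseteq S$ with $m:=m(a,b)<\infty$.
Let $I$ consist of $a$, $b$ and all generators commuting with both.
The parabolic subgroup $W_I$ preserves $V_J$, and no generator outside $I$ does.
A subspace $gV_J$ contains $m$ positive roots.
Call such a root \emph{deep} if it is not among the first three or the last three in angular order.
A deep root of $V_J$ has both coefficients at least $\sin(3\pi/m)/\sin(\pi/m)\ge2$.
Its product with $\alpha_s$ is therefore at most $-1$ for every $s\notin I$.

\begin{proposition}\label{deep}
If $g\notin W_I$, there is a positive root $\gamma\notin gV_J$ which is dominated by every deep root of $gV_J$.
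\end{proposition}

\begin{proof}
We may assume that $g$ is the shortest element of $gW_I$.
Then $g$ sends positive roots of $V_J$ to positive roots, and $gs<g$ for some $s\notin I$.
Put $\gamma=-g\alpha_s\in N(g)$.
If $\beta$ is a deep root of $V_J$, then $\ip\gamma{g\beta}\ge1$.
Since $g\beta\notin N(g)$, the root $\gamma$ does not dominate $g\beta$.
By (R1), $g\beta$ dominates $\gamma$.
\end{proof}

\begin{proposition}\label{middle}
Suppose that $l(yz)=l(y)+l(z)$ and that $P=gV_J$ contains at least four roots of $N(y)$ and at least four roots of $N(yz)\setminus N(y)$.
Then $P=yV_J$.
\end{proposition}

\begin{proof}
The disjoint sets $N(y^{-1})$ and $N(z)$ each contain four roots of $y^{-1}P$, and hence each contains a deep one.
If $y^{-1}P\ne V_J$, then both contain the root $\gamma$ of Proposition~\ref{deep}, which is impossible.
\end{proof}

\begin{proposition}\label{uniform}
Let $|S|\le r$ and $K:=5+2(3r^2+1)^r$.
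If a small root $\beta$ has at least three generators in its support, then $l(s_\beta)\le K$.
\end{proposition}

\begin{proof}
By (R1), $\ip\beta{\alpha_s}<1$ for every $s$.
Suppose that also $\ip\beta{\alpha_s}>-1$.
By (R3), $\beta$ and $\alpha_s$ span some $gV_J$, which is not $V_J$.
By Proposition~\ref{deep}, $\beta$ is not deep in this plane, and $\alpha_s$ is first or last in it.
This leaves at most five values of $\ip\beta{\alpha_s}$ for each $J$.
Hence the \emph{profile} $\bigl(\max(\ip\beta{\alpha_s},-1)\bigr)_{s\in S}$ takes at most $(3r^2+1)^r$ values.

Build $\beta$ as in (R2), through small roots $\beta_0,\beta_1,\ldots$, and let $\beta_e$ be the last of these with a support of size two.
The next step shows that $\beta_e$ is not deep, so $l(s_{\beta_e})\le5$.
It suffices to show that the later roots have distinct profiles.
The following argument is from~\cite{BH}.
The sets $S_i=\{s:\ip{\beta_i}{\alpha_s}>-1\}$ decrease with $i$, and the step from $\beta_i$ uses a generator in $S_i$.
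If $e<i<j$ and $\beta_i,\beta_j$ have the same profile, then $\beta_j-\beta_i$ lies in $V_{S_i}$ and is orthogonal to $V_{S_i}$.
It is therefore isotropic, so $\ip{\beta_i}{\beta_j}=1$.
This contradicts (R1).
\end{proof}

\section{Moving deletions}\label{moving}
In this section we compare different subwords for the same element.
The moves we use are the flips in the subword complexes of Knutson and Miller~\cite{KM}, and the extreme sets below are the greedy facets of Pilaud and Stump~\cite{PS}.

Let $Q$ be any word and let $F$ represent $x$.
Say that $p\in F$ can \emph{move right} if $q_p$, followed by the undeleted letters after $p$, is not a reduced word.
By the exchange property there is then an undeleted position $p'>p$ such that $F^*=(F\setminus\{p\})\cup\{p'\}$ also represents $x$.

\begin{proposition}\label{moves}
\begin{enumerate}
\item[(i)] There is a set $F^+$ which is reached by moves to the right from every set representing $x$.
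\item[(ii)] A move from $p$ to $p'$ changes $y_i$ only if $p\le i<p'$.
In that case $y_i(F^*)=y_i(F)s_\beta$ for a small root $\beta$, and $y_i(F^*)$ covers $y_i(F)$.
At most $|F|$ moves in a sequence change $y_i$.
\end{enumerate}
The mirror statements hold for moves to the left, with an extreme set $F^-$.
\end{proposition}

\begin{proof}
Every sequence of moves terminates.
Suppose that $F$ and $F'$ both admit no move, and that the first position where they differ is $p\in F\setminus F'$.
The undeleted letters from $p$ onward have the same product $z$ in both words, and $Q_{F'}$ shows that $q_pz<z$.
So $p$ can move right in $F$.
This contradiction proves (i).

For (ii), let $M$ be the word of undeleted letters between $p$ and $p'$.
Then $q_pM$ and $Mq_{p'}$ are reduced words for the same element, so $y_i$ is unchanged unless $p\le i<p'$.
In that case split $M=M_1M_2$ at the cut, and put $\beta=M_1^{-1}\alpha_{q_p}=M_2\alpha_{q_{p'}}$.
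Then $y_i(F^*)=y_i(F)s_\beta$, and one fewer position is deleted to the left of the cut.
The set $N((q_pM_1)^{-1})$ contains $\beta$ and is disjoint from $N(M_2)$, while $N(M_2q_{p'})=N(M_2)\cup\{\beta\}$.
So $\beta$ is the only root common to two inversion sets, and hence it is small.
\end{proof}

Let $H$ be the set of products of at most $2r$ reflections in small roots.
If $F$ and $F'$ represent the same element and $|F|\le r$, then by Proposition~\ref{moves}
\begin{equation}\label{travel}
y_i(F)^{-1}y_i(F')\in H\qquad\text{for every cut }i.
\end{equation}

\begin{theorem}\label{automaton}
Let $S$ be finite.
There is a deterministic finite automaton which reads a word $Q$ with two marked sets $F,F'$ of at most $r$ positions, and accepts if and only if $F$ and $F'$ represent the same element.
\end{theorem}

\begin{proof}
By (R2), the set $H$ is finite and an automaton can test whether $Q_F$ and $Q_{F'}$ are reduced.
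In addition the automaton stores $y_i(F)^{-1}y_i(F')$, rejects if this element leaves $H$, and requires it to end at~$1$.
By~\eqref{travel}, no correct input is rejected.
\end{proof}

\section{Shortening}\label{shortening}
In this section we show that a large label can be lowered without changing a given interval.
Keep the notation $J,I,m$ of Section~\ref{small}, and assume $|S|\le r$ and $m\ge14$.
Let $W'$ be the Coxeter group obtained by changing the label $m(a,b)$ to $m-2$.
In this section a \emph{plane} is a subspace $gV_J$.

A \emph{run} in a word is a maximal factor with all letters in $I$.
Its \emph{size} is its number of letters from $J$, which we call $J$-letters.
In a reduced word, the $J$-letters of a run alternate and all cross roots of one plane.

Suppose that a plane $P$ contains at least $12$ roots of $N(x)$.
Consider the letters of a reduced word for $x$ which cross these roots, and call all but the first four and the last four \emph{central}.
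By Proposition~\ref{middle}, $P=yV_J$ for every prefix $y$ ending between the fourth and the fourth-last of these letters.
Hence the central letters are consecutive $J$-letters of one run, which we call the \emph{$P$-run}.
Every run of size at least $12$ is the $P$-run for the plane which its $J$-letters cross.

\begin{proposition}\label{shorten}
Let $\mathcal P$ be a set of planes, each containing at least $12$ roots of $N(x)$.
Suppose that $\mathcal P$ includes every plane containing at least $m-2$ roots of $N(x)$.
From a reduced word $\omega$ for $x$, delete two consecutive $J$-letters of the $P$-run for each $P\in\mathcal P$.
The result is a reduced word in $W'$, and its product depends only on $x$ and $\mathcal P$.
\end{proposition}

\begin{proof}
Let $\Omega$ be the set of all words obtained in this way.
By (B4), it suffices to show that $\Omega$ is one class under the braid moves of $W'$ and that no word in it has a factor $ss$.
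For a given $\omega$, different choices of letters give words related by commutations.

Apply a braid move for a pair other than $J$ to a factor $\phi$ of $\omega$.
Then $\phi$ contains at most one $J$-letter of each run.
So each $P$-run has two consecutive central letters on the same side of $\phi$, and they remain consecutive and central after the move.
If these are the letters deleted, then deletion commutes with the move.
A braid move for $J$ acts on a factor crossing all the roots of some $P\in\mathcal P$.
Deleting two letters of that factor turns it into a braid move of $W'$.
Thus any two words of $\Omega$ are connected.

Conversely, let $\phi$ be a factor of a word in $\Omega$.
Suppose that $\phi$ is $ss$, or one side of a braid relation for a pair other than $J$.
Restore the deleted letters of each $P$-run as two adjacent central letters placed outside $\phi$.
The result differs from $\omega$ by commutations, so it is a reduced word for $x$ containing $\phi$.
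Hence $\phi\ne ss$, and the braid move leads to another word of $\Omega$.
Finally, suppose that $\phi$ is an alternating word of length $m-2$ in $J$.
Its run comes from a run of size at least $m-2$, which is the $P$-run of some $P\in\mathcal P$.
Restoring the two letters inside $\phi$ lifts the move to a braid move of $W$.
\end{proof}

\begin{theorem}\label{finite list}
There is a computable number $M(r)$ such that every Bruhat interval of length $r$ occurs in a Coxeter group with at most $r$ generators, all of whose finite labels are at most $M(r)$.
\end{theorem}

\begin{proof}
Put $L=K+2r+12$, with $K$ as in Proposition~\ref{uniform}, and $M(r)=2(r+1)(2L+2)+16$.
By (B3) we may assume $|S|\le r$.
It suffices to show that if $M(r)<m<\infty$, then $[u,v]$ occurs in $W'$.

Fix a reduced word $Q$ for $v$ and a facet $G_0$.
Let $P$ be a plane containing more than $m/2$ roots of $N(u)$.
The positions of $G_0$ divide the $P$-run of $Q_{G_0}$ into at most $r+1$ factors of $Q$, and one of these has at least $2L+2$ $J$-letters.
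Choose two consecutive $J$-letters in this factor with at least $L$ others on each side, and call them the \emph{site} of $P$.
Let $Q'$ be obtained from $Q$ by deleting all sites.

No chain set meets a site.
Indeed, deleting a $J$-letter which lies between two others in its run destroys reducedness.
So a deletion sequence can remove only the first $r$ or the last $r$ $J$-letters of the chosen factor.

Let $F$ represent $x\in[u,v]$, and let $G\supseteq F$ be a facet.
If $i$ is the cut just before a site, then $i$ lies in a run of $Q_F$ with at least $L-r$ $J$-letters on each side.
These letters cross the plane $P_i(F):=y_i(F)V_J$.
We make three claims.

(a) \emph{The plane $P_i(F)$ depends only on $x$.}
By Proposition~\ref{moves}, it is enough to consider one move, which changes $y=y_i(F)$ to $y'=ys_\beta$ with $\beta$ small.
The plane $P=yV_J$ contains at least $L-r$ roots of $N(y)$ and at least $L-r$ roots of $N(x)\setminus N(y)$.
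Suppose $y'V_J\ne P$.
By Proposition~\ref{middle}, $N(y')$ contains at most three, or all but at most three, of the roots in $N(x)\cap P$.
Hence $N(s_\beta)$ contains at least $L-r-3>K$ roots of $V_J$.
By Proposition~\ref{uniform} the support of $\beta$ has size at most two, so it is $J$.
Then $y'V_J=P$ after all.

(b) \emph{Distinct sites give distinct planes.}
If $P_i(F)=P_{i'}(F)$, then $i$ and $i'$ lie in one run of $Q_F$, and hence in one run of $Q_G$.
So $P_i(G)=P_{i'}(G)$.
By (a) the same holds for $G_0$, and the two sites are equal.

(c) \emph{Every plane $P$ containing at least $m-2$ roots of $N(x)$ is some $P_i(F)$.}
The $P$-run of $Q_F$ has size at least $m-10$.
At least $m-10-r>m/2$ of its $J$-letters survive in $Q_G$, where they lie in the $P_0$-run of some plane $P_0$.
This plane has a site.
By (a), the cut $i$ before that site lies in the $P_0$-run of $Q_G$, with more than $r+10$ $J$-letters on each side.
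That run has size at most $m$, so $i$ lies between two of the surviving letters.
Hence $P_i(F)=P$.

For a chain set $F$, these claims show that $Q'_F$ is obtained from $Q_F$ as in Proposition~\ref{shorten}, with a set $\mathcal P$ depending only on $x$.
Proposition~\ref{transfer} completes the proof.
\end{proof}

From now on $W$ is one of these finitely many groups, so constants may depend on $W$.

\section{Dependence among positions}\label{dep}
In this section we show that if several positions of a word determine another one up to boundedly many choices, then a single position does.
This is a relative of the reparameterization theorems for queries on words~\cite{Boj,NP}, which are proved using factorization forests.
We use a little model theory~\cite{TZ} in order to avoid keeping track of constants.

An \emph{instance} is a reduced word $Q$ with a marked set $G_0$ of $r$ positions such that $Q_{G_0}$ is reduced.
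It determines an interval $[u,v]$ of length $r$.
Add blank positions $0$ and $N+1$.
Regard the set of positions as a structure with one relation for each formula of monadic second-order logic whose free variables are positions.
By Theorem~\ref{automaton}, one of these relations says that two tuples of at most $r$ positions represent the same element.
Code each element of $[u,v]$ by its lexicographically first representative.
We have $x\le x'$ exactly when some representative of $x$ contains a representative of $x'$.
Thus the poset, its chains and their deletion sequences are all first-order definable.

Let $\MM$ be a sufficiently saturated and homogeneous structure satisfying every first-order sentence which holds in all instances.
In particular, $\MM$ defines a graded poset of rank $r$ in which flips exist and (B2) holds, and its nonempty definable sets of positions have least and greatest elements.
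A tuple is \emph{algebraic} over $A$ if it satisfies a formula with parameters in $A$ which has finitely many solutions.
The \emph{closure} $\acl(A)$ is the set of positions algebraic over $A$.
We use the same notation when $A$ contains poset elements or chains.

\begin{proposition}\label{compact}
Let $X$ and $Y$ be sets of tuples, definable without parameters.
If in every $\MM$ each member of $X$ is algebraic over some member of $Y$, then $|X|\lesssim|Y|$ in all instances.
\end{proposition}

\begin{proof}
By compactness, finitely many formulas witness the hypothesis, each with a fixed bound on its number of solutions.
\end{proof}

\begin{proposition}\label{single}
If $p\in\acl(A)$ for a set $A$ of positions, then $p\in\acl(\emptyset)$ or $p\in\acl(a)$ for some $a\in A$.
\end{proposition}

\begin{proof}
We may assume that $A$ is finite, contains the two blank positions and does not contain $p$.
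Let $a<p<b$ be the neighbors of $p$ in $A$.
Choose a formula showing that $p\in\acl(A)$.
By B\"uchi's theorem~\cite{Buchi}, there is a homomorphism from words to a finite monoid such that the truth of this formula depends only on the order of its arguments and the images of the factors between them.
Write $\varphi(x,y)$ for the image of the factor from position $x$ to position $y-1$.
This function is definable, and the set
\[X=\{x: a<x<b,\ \varphi(a,x)=\varphi(a,p),\ \varphi(x,b)=\varphi(p,b)\}\]
is finite.

Say that $x\le y$ is \emph{left extreme} for $y$ if no $x'<x$ has $\varphi(x',y)=\varphi(x,y)$.
Only finitely many positions are left extreme for $y$, so they lie in $\acl(y)$.
If $x$ is left extreme for $y$, it is left extreme for every position between $x$ and $y$.
Define \emph{right extreme} symmetrically.

Let $a^*$ be least with $\varphi(a^*,p)=\varphi(a,p)$, and let $b^*$ be greatest with $\varphi(p,b^*)=\varphi(p,b)$.
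Then $a^*$ is left extreme for $p$, and hence for $a$, so $a^*\in\acl(a)$.
Likewise $b^*\in\acl(b)$.
Let $c\le p$ be the least position for which $b^*$ is right extreme.

If $c\le a^*$, then $b^*$ is right extreme for $a^*$, so $b^*\in\acl(a)$.
The set
\[X'=\{x: a<x\le b^*,\ \varphi(a,x)=\varphi(a,p),\ \varphi(x,b^*)=\varphi(p,b)\}\]
is definable from $a$ and $b^*$ and contains $p$.
Each $x\le p$ in $X'$ lies in $X$, because $\varphi(x,b)=\varphi(x,p)\varphi(p,b^*)=\varphi(x,b^*)$.
Thus $p$ is one of the first $|X|$ members of $X'$, and $p\in\acl(a)$.

If $c>a^*$, then $a^*$ is left extreme for $c$, so $a^*\in\acl(c)\subseteq\acl(b^*)\subseteq\acl(b)$.
The mirror image of the previous paragraph gives $p\in\acl(b)$.
\end{proof}

\section{Flag numbers of Bruhat intervals}\label{flagsec}
In this section we determine flag f-vectors up to constant factors, and apply the result to Kazhdan--Lusztig polynomials.

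\begin{theorem}\label{flags}
For every Bruhat interval of length $r$ and every $T\subseteq[r-1]$,
\[f_T\asymp f_{e(T)}.\]
Moreover, $f_j\lesssim f_{j+1}$ and $f_{j+1}^{\,j}\lesssim f_j^{\,j+1}$ for $1\le j<k$.
\end{theorem}

In particular $f_i\asymp f_{r-i}$ for all $i$, and the whole interval has size comparable to $f_k$.

Let $\gamma_j$ be the number of $j$-tuples of positions, with repetition allowed, which are contained in the deletion sequence of a single maximal chain.
We will compare both sides with $\gamma_{e(T)}$.

In $\MM$, a maximal chain and its deletion sequence have the same closure.
A \emph{basis} of the chain is a finite set of positions with this closure, none of which is algebraic over the others.
If $p$ belongs to a basis and $p\in\acl(a)$ for some $a$ in the closure, then $a\in\acl(p)$ by Proposition~\ref{single}.
Hence all bases have the same size, called the \emph{weight} of the chain.
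A basis can be chosen within the deletion sequence.

\begin{proposition}\label{weight}
Consider a maximal chain in $\MM$.
\begin{enumerate}
\item[(i)] If $x$ and $x'$ are adjacent in the chain and $a$ is the position deleted between them, then $x'$ is algebraic over $x$ and $a$.
\item[(ii)] The chain has weight at most $k$.
\end{enumerate}
\end{proposition}

\begin{proof}
In an instance, $x'=yq_ay^{-1}x$, where $y=y_{a-1}(F)$ for a set $F$ representing $x$.
By~\eqref{travel}, there are at most $|H|$ choices for $y$ once $x$ and $a$ are given.
This proves (i).

For (ii), we first show that in an instance, any set $G$ of $r-2$ positions lies in boundedly many facets $F$ which are chain sets.
The positions of $G$ divide $Q$ into segments.
By~\eqref{travel}, there are boundedly many choices for the elements $y_p(F)$ with $p\in G$.
These determine the product $u'$ of the undeleted letters of each segment.
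Let $v'$ be the product of the whole segment.
If a segment contains one position of $F\setminus G$, then $u'$ determines this position, because the segment is reduced.
If it contains both, then the one which comes first in the deletion sequence leaves a reduced word for a middle element of the length two interval $[u',v']$.
This gives two choices for that position, and each determines the other position.

Thus in $\MM$ a deletion sequence $F$ is algebraic over any $r-2$ of its members.
For $p$ in a basis, let $C_p=\{a\in F:p\in\acl(a)\}$.
These sets are disjoint.
By Proposition~\ref{single}, $p\notin\acl(F\setminus C_p)$.
Hence $|C_p|\ge3$.
\end{proof}

\begin{proposition}\label{above}
For every $T$ we have $f_T\lesssim\gamma_{e(T)}$.
\end{proposition}

\begin{proof}
In $\MM$, extend a chain with rank set $T$ to a maximal chain.
Apply Proposition~\ref{weight}(i) downward from $v$ and upward from $u$.
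This shows that the given chain is algebraic over the $r-g(T)$ positions deleted outside its largest gap.
By Proposition~\ref{weight}(ii), it is also algebraic over $k$ positions of the deletion sequence.
Now use Proposition~\ref{compact}.
\end{proof}

\begin{proposition}\label{below}
If $j\le k$ and $j\le i\le r-j$, then $\gamma_j\lesssim f_i$.
\end{proposition}

\begin{proof}
In $\MM$, let $A$ be a set of at most $j$ positions from one deletion sequence.
By Proposition~\ref{compact}, it suffices to find an element of rank $i$ whose closure contains $A$.
Among the maximal chains whose closure contains $A$, choose one, $x_0\lessdot\cdots\lessdot x_r$, of largest weight.
Let $p_1,\ldots,p_w$ be a basis.
By Proposition~\ref{single}, we can number it so that $A\subseteq\acl(p_1,\ldots,p_h)$ with $h\le j$.

Say that $x$ \emph{sees} $p$ if $p\in\acl(x)$.
By Proposition~\ref{single}, each $p_t$ is seen by some element of the chain, though not by $u$ or $v$.
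We will modify the chain by flips.
These do not change its closure, so the next three observations hold at every stage.

(a) \emph{If $a<b$ and $x_b$ sees $p$, then flips at ranks strictly between $a$ and $b$ can make $x_{a+1}$ see $p$.
Dually, if $x_a$ sees $p$, they can make $x_{b-1}$ see $p$.}
Suppose $b\ge a+2$.
By (B2), $x_b$ is algebraic over the two middle elements of $[x_{b-2},x_b]$.
By Proposition~\ref{single}, one of them sees $p$.
Flip if necessary and continue downward.
The dual statement has the same proof.

(b) \emph{Let $x$ and $x'$ be adjacent in the chain, in either order.
If $x'$ sees $p_t$ and $x$ does not, then the basis elements seen by $x'$ are exactly $p_t$ and those seen by $x$.}
Let $a$ be the position deleted between them.
By Propositions~\ref{weight}(i) and~\ref{single}, a basis element seen by $x'$ and not by $x$ lies in $\acl(a)$, and there is only one such element.
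Now let $x$ see $p$.
Since $x'$ is not algebraic over $x$ and $p$, some automorphism fixes $x$ and $p$ and moves $x'$ to an element $x''\ne x'$.
By (B2), $x$ is algebraic over $x'$ and $x''$, so one of these sees $p$.
The automorphism fixes $p$, so both do.

(c) \emph{If $a<b<c$ and both $x_a$ and $x_c$ see $p_t$, then so does $x_b$.}
Suppose not, and take $t=1$.
Then $p_1$ is not algebraic over $D=\{x_b,p_2,\ldots,p_w\}$.
So $p_1$ is a term of a $D$-indiscernible sequence of distinct positions indexed by $\mathbb Z$.
Let $p^*$ be the next term.
Neither of $p_1,p^*$ is algebraic over the other, and some automorphism $\sigma$ fixes $D$ and sends $p_1$ to $p^*$.
Consider the maximal chain
\[x_0\lessdot\cdots\lessdot x_b\lessdot\sigma x_{b+1}\lessdot\cdots\lessdot\sigma x_r.\]
In it $x_a$ sees $p_1$ and $\sigma x_c$ sees $p^*$.
Each of $p_2,\ldots,p_w$ is still seen, because $\sigma$ fixes it.
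Thus $p^*,p_1,\ldots,p_w$ is a basis of the new chain, contradicting the choice of $w$.

By the dual form of (a), and by (b), we can arrange successively for $t=1,\ldots,h$ that $x_{r-t}$ sees exactly the basis elements $p_1,\ldots,p_t$.
Each step changes only elements of rank at most $r-t$.
Next we use flips below rank $r-h$ to arrange, successively for $t=1,\ldots,h$, that $x_t$ sees exactly $p_1,\ldots,p_t$.
This is possible by (a) and (b), since $x_{r-h}$ sees $p_t$ and $t\le r-h$.
Now $x_h$ and $x_{r-h}$ both see $p_1,\ldots,p_h$.
By (c), so does $x_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{flags}]
Propositions~\ref{above} and~\ref{below} give $f_i\asymp\gamma_{\min(k,i,r-i)}$.
Clearly $\gamma_j\le\gamma_{j+1}$, and the Loomis--Whitney inequality~\cite{LW} gives $\gamma_{j+1}^{\,j}\le\gamma_j^{\,j+1}$.
This proves the second assertion.

Write $1^a$ for $a$ parts equal to~$1$.
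If $1\le a\le b$ and $a+b=r$, then
\[f[b,a]\asymp f[a,b]\le f[1^a,b]\lesssim\gamma_{\min(k,a)}\asymp f[a,b].\]
So $f[b,a]\asymp f[a,b]\asymp f[1^a,b]$.
The same holds for intervals of every smaller length, trivially so for length two.
Sum these comparisons over subintervals.
It follows that $f[a_1,\ldots,a_m]$ changes by a bounded factor when two adjacent parts are exchanged, or when a part followed by one at least as large is broken into ones.
With $g=g(T)$ we obtain
\[f_T\asymp f[1^{r-g},g]\ge f_{e(T)}\asymp\gamma_{e(T)}.\]
Proposition~\ref{above} gives the reverse inequality.
\end{proof}

\begin{corollary}\label{KL}
For every interval of length $r$, the Kazhdan--Lusztig polynomial satisfies $P_{u,v}(1)\asymp|[u,v]|$.
\end{corollary}

\begin{proof}
Write $u\to x$ if $u<x$ and $xu^{-1}$ is a reflection.
For $u<x$ we have $R_{u,x}(1)=0$, and $R'_{u,x}(1)$ is $1$ if $u\to x$ and $0$ otherwise \cite[Chapter~5]{BB}.
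Differentiating $q^rP_{u,v}(q^{-1})=\sum_xR_{u,x}(q)P_{x,v}(q)$ at $q=1$ gives the known identity
\[\sum_{u\to x\le v}P_{x,v}(1)=\sum_{i<r/2}(r-2i)\,[q^i]P_{u,v}.\]
All coefficients are non-negative~\cite{EW}, so the sum lies between $P_{u,v}(1)$ and $rP_{u,v}(1)$.
By induction on length, $f_{[r-1]}/r!\le P_{u,v}(1)\le\sum_Tf_T$.
By Theorem~\ref{flags}, both bounds are comparable to $|[u,v]|$.
\end{proof}

\section{Recognizing and counting intervals}\label{counting}
In this section we bound the length of the word needed to realize an interval, and then count isomorphism types.

\begin{theorem}\label{short}
Every Bruhat interval of length $r$ with $n$ coatoms is isomorphic to an interval $[u,v]$ with $l(v)\lesssim n$ in one of the groups of Theorem~\ref{finite list}.
\end{theorem}

\begin{proof}
A word with no marked positions induces a map on the states of the automaton of Theorem~\ref{automaton}.
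Each such map is induced by a word of length at most a constant $C$.
Replace every maximal factor of $Q$ avoiding $U$ by such a word.
The new word $Q'$ has length at most $(C+1)(|U|+1)$.
For $F,F'\subseteq U$, the automaton gives the same answer on $Q'$ as on $Q$, so Proposition~\ref{transfer} applies.
Finally, $|U|=\gamma_1\lesssim f_{r-1}=n$ by Proposition~\ref{below}.
\end{proof}

\begin{corollary}\label{decide}
There is an algorithm which decides whether a finite poset is isomorphic to a Bruhat interval in some Coxeter group.
\end{corollary}

\begin{proof}
We may assume that the poset is graded of some rank $r\ge3$.
The list of groups, their automata and the constant $C$ above can be computed from $r$.
Also $|U|$ is at most $r$ times the number of maximal chains.
So there is a computable finite list of intervals with which to compare the poset.
\end{proof}

To count intervals we show that they are built from boundedly many orbits.
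Write $v_i=q_1\cdots q_i$.

\begin{proposition}\label{orbits}
For each interval there are boundedly many pairs $(g_c,\theta_c)$, with $g_c\in W$ and $\theta_c$ a root, such that
\[v_{p-1}\alpha_{q_p}\in\mathcal B:=\{g_c^{\,j}\theta_c:\text{all }c,\ 0\le j\le N\}\]
for every position $p$ which lies in a facet.
\end{proposition}

\begin{proof}
Let $F^-$ and $F^+$ be the extreme facets of Proposition~\ref{moves}, and put $x_i=y_i(F^-)$.
It suffices to treat one maximal interval $(i_0,i_1]$ of positions avoiding $F^-\cup F^+$.
For $i_0\le i\le i_1$, the elements $w=y_i(F^+)x_i^{-1}$ and $v_ix_i^{-1}$ do not depend on $i$.
So we may replace $v_{p-1}\alpha_{q_p}$ by $\beta_p=x_{p-1}\alpha_{q_p}$.

Let $\mathcal H=\{\beta_p:i_0<p\le i_1\}$.
Then
\[\mathcal H=N(x_{i_1})\setminus N(x_{i_0}),\qquad w\mathcal H=N(wx_{i_1})\setminus N(wx_{i_0}).\]
By~\eqref{travel} we have $x_i^{-1}wx_i\in H$, so $\mathcal H\setminus w\mathcal H$ has bounded size.
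A root of $\mathcal H$ either equals $w^j\theta$ with $\theta\in\mathcal H\setminus w\mathcal H$ and $j\le N$, or lies in a finite $w$-orbit contained in $\mathcal H$.
These finite orbits have bounded size, because $w$ is conjugate to an element of the finite set $H$.
Let $\mathcal C$ be the set of roots $\beta_p$ of the second kind for which $p$ lies in a facet.
We will cover $\mathcal C$ by boundedly many planes.

First we show that products of roots in $\mathcal C$ are bounded.
Let $\beta_p,\gamma\in\mathcal C$, and let $G$ be a facet containing $p$.
Then
\[x_{p-1}\lessdot x_p\le y_p(G)=y_{p-1}(G)\le wx_{p-1}.\]
By Proposition~\ref{moves}, this refines to a chain of at most $2r+1$ steps $z\lessdot zs_\eta$, with $\eta$ small and $z\eta\in N(u)$.
In the first step $\eta$ is simple and $z\eta=\beta_p$.
Let $\sigma$ be the sum of the $w$-orbit of $\gamma$.
The function $\hgt(z^{-1}\sigma)$ has the same value at both ends of the chain, and each step changes it by $-2\hgt(\eta)\ip{z\eta}\sigma$.
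Hence
\[\sum_{\text{steps}}\ \sum_{\gamma'\text{ in the orbit}}\hgt(\eta)\,\ip{z\eta}{\gamma'}=0.\]
There are boundedly many terms, the heights are positive and bounded, and each product exceeds $-1$ by (R4).
So $-1<\ip{\beta_p}\gamma\le C$ for a constant $C$.

Next, there is $\varepsilon>0$ such that a product of two roots within $\varepsilon$ of $1$ equals $1$.
For products below $1$ this follows from (R3).
For products above $1$ it follows from McMullen's theorem that the spectral radius of an element of $W$ is either $1$ or at least Lehmer's number~\cite{McM}, since $s_\beta s_\gamma$ has trace $4\ip\beta\gamma^2-2$ on the plane of $\beta$ and $\gamma$.

Take a maximal subset of $\mathcal C$ with no three roots in a plane.
If it is large enough, Ramsey's theorem gives $|S|+2$ of its members whose pairwise products all differ by less than $\varepsilon/(|S|+2)$.
If one of these products is not $1$, then the Gram matrix is definite on the vectors with coordinate sum zero.
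This is impossible, because its rank is at most $|S|$.
So three linearly independent roots have all products equal to $1$, and the form has rank one on their span.
By (R4), that span contains three roots with pairwise non-positive products, which a form of rank one does not allow.
Hence the maximal subset has bounded size, and boundedly many planes cover $\mathcal C$.

Finally, by (R4), the roots of $N(u)$ in a plane are among the first $N$ or the last $N$ roots of a dihedral root system.
They therefore lie in four sets of the form $\{g^j\theta:0\le j\le N\}$.
\end{proof}

\begin{theorem}\label{count}
For $n\ge2$, the number of isomorphism types of Bruhat intervals of length $r$ with at most $n$ coatoms, taken over all Coxeter groups, is at most $n^{O(1)}$.
\end{theorem}

\begin{proof}
By Theorem~\ref{short}, it suffices to count the intervals with $l(v)\le N$ in a fixed $W$, where $N\lesssim n$.
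Take $\mathcal B$ as in Proposition~\ref{orbits}, and let $\mathcal G$ be the list of products of at most $r$ reflections in roots of $\mathcal B$.
Put $t_p=v_{p-1}q_pv_{p-1}^{-1}$.
Deleting positions $p_1<\cdots<p_j$ from $Q$ gives the element $t_{p_1}\cdots t_{p_j}v$.
Hence $[u,v]\subseteq\mathcal Gv$, and every cover in $[u,v]$ has the form $x\lessdot s_\gamma x$ with $\gamma\in\mathcal{GB}$.

Form a directed graph on $\mathcal Gv$ with an edge from $x$ to $s_\gamma x$ whenever $\gamma\in\mathcal{GB}$ and $\hgt(\gamma)\hgt(x^{-1}\gamma)>0$.
Its edges go upward in Bruhat order, and they include all covers of $[u,v]$.
So $[u,v]$ is the set of vertices on directed paths from $u$ to $v$, ordered by reachability.

This graph is determined by the signs, including zero, of a fixed list of $N^{O(1)}$ polynomials of degree $O(N)$.
Their variables are the boundedly many real entries of $v^{-1}$, the $g_c$ and the $\theta_c$.
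By Warren's theorem in the form of~\cite{PR}, $m$ polynomials of degree at most $D$ in $\ell$ variables have at most $(O(mD))^\ell$ sign patterns.
Thus there are $N^{O(1)}$ graphs, and each has $N^{O(1)}$ choices for $u$.
\end{proof}

For fixed $d\ge3$, the number of dual stacked $d$-polytopes with $n$ facets grows exponentially in $n$.
So the proportion of $d$-polytopes with $n$ facets which are Bruhat intervals tends to zero, even among dual stacked polytopes.

\section{Bounds on the cd-index of Bruhat intervals}\label{bounds}
In this section we find the maximum order of growth of each flag number and each coefficient of the cd-index.

The letters of a cd-monomial $\ww$ of degree $r-1$ fill the slots $1,\ldots,r-1$, with each $\mathbf d$ filling two.
Let $D(\ww)$ be the set of $i$ such that a $\mathbf d$ fills slots $i-1$ and $i$.
Let $g(\ww)$ be the largest size of an interval of integers in $[1,r]$ with no element of $D(\ww)$ in its interior.
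Put $e(\ww):=\min(k,\,r-g(\ww))$.
A \emph{peak} of a sequence is a position whose entry is larger than both of its neighbors.

\begin{proposition}\label{peaks}
Let $j=e(\ww)$.
Some permutation of $[r]$ has peak set $D=D(\ww)$ and contains $j$ disjoint subsequences of length three, each with its largest entry in the middle.
\end{proposition}

\begin{proof}
We may assume $j\ge1$.
Label the positions $\mathsf H$ or $\mathsf L$.
Suppose that every maximal block of $\mathsf H$'s meets $D$, and that no element of $D$ labeled $\mathsf L$ is adjacent to an $\mathsf H$.
Filling in the blocks one at a time gives a permutation with peak set $D$ whose largest entries are in the positions labeled $\mathsf H$.

If $D$ meets $[j+1,r-j]$, start with $\mathsf L^j\mathsf H^{r-2j}\mathsf L^j$.
Exchange the labels at $j$ and $j+1$ if $j\in D$, and those at $r-j$ and $r-j+1$ if $r-j+1\in D$.

Otherwise, since $g(\ww)\le r-j$, there are consecutive elements $a+1$ and $r-b$ of $D$ with $1\le a,b<j$ and $a+b\ge j$.
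Use the labeling $\mathsf L^a\mathsf H^a\mathsf L^{t}\mathsf H^{j-a}\mathsf L^b$, where $t=r-j-a-b>j-a$.

In both cases the two conditions hold and there are at least $2j$ labels $\mathsf L$.
For $1\le i\le j$, the $i$th $\mathsf L$, the $i$th $\mathsf H$ and the $i$th of the last $j$ $\mathsf L$'s occur in this order.
These are the required subsequences.
\end{proof}

\begin{theorem}\label{upper}
Let $n\ge r$.
Among Bruhat intervals of length $r$ with at most $n$ coatoms,
\begin{enumerate}
\item[(i)] the maximum of $f_T$ is comparable to $n^{e(T)}$;
\item[(ii)] the maximum coefficient of $\ww$ in the cd-index is comparable to $n^{e(\ww)}$.
\end{enumerate}
The same holds among intervals $[u,v]$ of length $r$ with $l(v)\le n$.
\end{theorem}

\begin{proof}
An interval $[u,v]$ has at most $l(v)$ coatoms.
So it suffices to prove the upper bounds in the first setting and the lower bounds in the second.

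Theorem~\ref{flags} gives $f_T\asymp f_{e(T)}\lesssim f_1^{\,e(T)}$ and $f_1\asymp f_{r-1}\le n$.
For (ii), choose an interval of integers attaining $g(\ww)$.
Form $T$ by taking $i-1$ for each $i\in D(\ww)$ at or before its left end, and $i$ for every other $i\in D(\ww)$.
Then $g(T)\ge g(\ww)$, and the ab-word of $T$ occurs in the expansion of $\ww$.
The cd-index is non-negative~\cite{Karu}, so the coefficient of $\ww$ is at most $h_T\le f_T\lesssim n^{e(\ww)}$.

For the lower bounds, recall that for each $p\ge3$ the face lattice of a $p$-gon is an interval $[u,v]$ with $l(v)=p$ in a universal Coxeter group~\cite{Reading}.
For $j\le k$, let $P_j$ be the product of $j$ such intervals and $r-3j$ two-element chains.
This is a Bruhat interval of length $r$ in a product of Coxeter groups.
We can choose $p\asymp n$ so that its top element has length at most $n$.
The interval $P_k$ has $f_j\ge p^j$ for $j\le k$, so (i) follows from Theorem~\ref{flags}.

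For (ii) we use the quasisymmetric function of a graded poset, which is multiplicative on products~\cite{Ehr}.
For an Eulerian poset, its coefficient on Stembridge's peak function $K_{D(\ww)}$ is the coefficient of $\ww$ divided by $2^{|D(\ww)|+1}$~\cite{BHW}.
The product of the peak functions of two sequences with disjoint entries is the sum of the peak functions of their shuffles~\cite{Ste}.
A $p$-gon has cd-index $\mathbf c^2+(p-2)\mathbf d$.
Take $j=e(\ww)$.
The permutation of Proposition~\ref{peaks} is a shuffle of $j$ sequences of length three with a peak and $r-3j$ sequences of length one.
All other contributions are non-negative, so the coefficient of $\ww$ for $P_j$ is at least a positive constant times $(p-2)^j$.
\end{proof}

The cd-index of a dual stacked polytope grows linearly in the number of facets.
Thus the bound conjectured in~\cite{Reading} has the right order of magnitude for $r\le5$, while for $r\ge6$ products of polygons are larger.

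The constants in Theorems~\ref{flags} and~\ref{upper} come from compactness, and we have no explicit values for them.
It would be interesting to know how they grow with $r$, and to find the best exponent in Theorem~\ref{count}.

\end{document}
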